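# Logarithmic rank suffices for joint sparse recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** MUSIC recovers a matrix with $k$ nonzero rows out of $n$ from the minimum number $m=k+1$ of measurements per column, but it requires rank $k$. We prove that rank $O(\log n)$ is enough. With Gaussian measurements, a polynomial-time algorithm recovers any fixed rank-$r$ signal whose rows are in general position once $m\ge\max\{k+1,\ C(k/r)\log n\}$. We prove a matching lower bound for low-degree polynomials. We also recover all such signals simultaneously with $m-k=O(k-r+(k/r)\log(en/k))$. Finally, we answer a question of Davies and Eldar by giving a rank-aware linear program that interpolates between $\ell_1$ minimization and MUSIC. It attains the optimal coherence threshold at every rank.

## 1. Introduction

We observe $Y=\Phi X$, where $\Phi\in\mathbb R^{m\times n}$ has columns $\phi_j$ and $X\in\mathbb R^{n\times \ell}$ has $k$ nonzero rows, indexed by $S$. Throughout, $1\le r\le k<m<n$.

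Let $\mathcal X(k,r)$ be the class of matrices with exactly $k$ nonzero rows, any $r$ of which are linearly independent. This is the usual general-position hypothesis. Almost every $k$-row-sparse matrix with $\ell\ge r$ columns satisfies it, and it places no bound on magnitudes or conditioning.

A *Gaussian* matrix has independent $N(0,1)$ entries. The letter $C$ denotes a sufficiently large absolute constant. Running times count real arithmetic operations.

### Previous results

**Uniqueness.** For $m\le k$, every set of $k$ Gaussian columns explains $Y$. Uniqueness for all rank-$r$ signals requires $m\ge 2k-r+1$ [1, 2]. When $r=k$, MUSIC succeeds at $m=k+1$ [3].

**A fixed signal.** For Gaussian $\Phi$ and signals in general position, Blanchard and Davies [4] proved that rank-aware pursuit succeeds with $m\ge Ck(1+(\log n)/r)$. The methods of [5, 6, 7] were designed to approach $k+1$ as the rank grows. For random signals, message passing is asymptotically optimal as $\ell\to\infty$ [8], and covariance methods can detect the support even when $m<k$ [9]. To my knowledge, no earlier polynomial-time guarantee for Gaussian $\Phi$ gives $m=k+1$ at logarithmic rank for arbitrary $X\in\mathcal X(k,r)$.

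**All signals at once.** Worst-case guarantees use restricted isometry or coherence conditions. Kim, Wang, Nguyen and Shim [10] obtain
$$\delta_{k+1}<\frac{\sqrt r}{\sqrt{k+r/4}+\sqrt{r/4}},$$
where $\delta_s$ is the restricted isometry constant of order $s$. This takes order $k\log(n/k)$ measurements even at rank $k/2$. Special matrices, such as Vandermonde matrices, have algebraic decoders and are not considered here.

**Convex methods.** Davies and Eldar [1] proved that mixed-norm minimization gains nothing from rank in the worst case. They asked whether a convex rank-aware method can interpolate between $\ell_1$ minimization and guaranteed recovery at full rank. Later work argued that no fixed convex regularizer is rank aware, and turned to nonconvex ones [11, 12].

### New results

**Theorem 1 (fixed signal).** Fix $X\in\mathcal X(k,r)$, and let $\Phi$ be Gaussian with
$$m\ \ge\ \max\Big\{k+1,\ C\,\frac{k\log n}{r}\Big\}.$$

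(a) A randomized polynomial-time algorithm, given $\Phi,Y,r$, returns $X$ with probability $1-O(n^{-2})$. In particular, **$m=k+1$ suffices whenever $r\ge C\log n$.**

(b) Let $\gamma$ be the minimum of the $r$-th singular value over all submatrices formed by $r$ nonzero rows of $X$. Suppose we are given $\Phi,k,r$ and $Y+E$, where $\|E\|_F\le\gamma n^{-10}$ and $E$ may depend on $\Phi$ and $X$. Then, with probability $1-O(1/n)$, a polynomial-time algorithm finds $S$ and an estimate with $\|\hat X-X\|_F\le n^2\|E\|_F$.

The next theorem shows that the term $(k/r)\log n$ is needed in the low-degree model of computation [13]. Bounds of this kind for a single vector appear in [14]. We compare two distributions of $(\Phi,Y)$.

- Under $\mathbb P$, the set $S$ is uniformly random. The nonzero rows of $X$ form a $k\times r$ matrix, drawn from any distribution, with orthonormal columns and squared row norms at most $2r/k$. The matrix $\Phi$ is Gaussian and independent of $X$, and $Y=\Phi X$.
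- Under $\mathbb Q$, the matrices $\Phi$ and $Y$ are independent and Gaussian.

A small generic perturbation of an equal-norm Parseval frame, within the Parseval frames, gives such an $X$ in $\mathcal X(k,r)$. Under $\mathbb Q$ there is almost surely no $k$-row-sparse solution. Any recovery algorithm therefore distinguishes $\mathbb P$ from $\mathbb Q$.

**Theorem 2 (low-degree lower bound).** Let $\varepsilon>0$, $k\le n^{1/2-\varepsilon}$ and $m,D\le \varepsilon k\log n/(8r)$. Every polynomial $f(\Phi,Y)$ of degree at most $D$ satisfies
$$(\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f)^2\le\frac{\operatorname{Var}_{\mathbb Q}f}{n^{\varepsilon}-1}.$$

In the next theorem, the signal may be chosen by an adversary who knows $\Phi$.

**Theorem 3 (all signals).** Let $\Lambda=\log(en/k)$, and let $\Phi$ be Gaussian with
$$m\ \ge\ k+C\Big(k-r+\frac{k\Lambda}{r}\Big).$$
With probability at least $1-3e^{-k\Lambda}$ over $\Phi$, an algorithm given $\Phi,Y,k,r$ recovers **every** $X\in\mathcal X(k,r)$. It never errs and runs in expected polynomial time.

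Conversely, if $n\ge2k$ and $m\le2k-r$, then almost surely two members of $\mathcal X(k,r)$ have the same measurements.

Thus rank $\Lambda$ already gives worst-case recovery with $m=O(k)$. For $\Lambda\le r\le k-\Lambda$ we have $k\Lambda/r\le2(k-r)$. In that range even the excess $m-k$ is optimal up to a constant factor, among all decoders.

To define the convex program, let $\Phi$ have unit columns and let $r=\operatorname{rank}Y$. Put
$$s_j=\operatorname{dist}(\phi_j,\operatorname{range}Y)^2,\qquad \tau=\text{the sum of the $r$ smallest }s_j,\qquad w_j=\min\{1,s_j/\tau\}.$$
If $\tau=0$, set $w_j=0$ when $s_j=0$ and $w_j=1$ otherwise. Writing $Z_j$ for row $j$ of $Z$, consider
$$\text{minimize }\sum_j w_j\|Z_j\|_1\quad\text{subject to}\quad\Phi Z=Y.\tag{LP}$$

**Theorem 4 (rank-aware convex recovery).** If $\operatorname{rank}Y=1$, then (LP) is ordinary $\ell_1$ minimization, except in the trivial case that one column of $\Phi$ spans $\operatorname{range}Y$.

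Let $X$ have $k$ nonzero rows and rank $r$, with no general-position assumption. Then $X$ is the unique solution of (LP) under any one of these conditions:

(a) $r=k$, and every $k+1$ columns of $\Phi$ are independent.

(b) The coherence $\mu=\max_{i\ne j}|\langle\phi_i,\phi_j\rangle|$ satisfies $\mu<1/(2k-r)$.

(c) $\delta_{2k-r+1}\le1/3$.

For random matrices the following also holds:

(d) If $X$ is fixed and $\Phi$ is Gaussian with $m\ge k+C(k-r+1)\log n$, then (LP), applied after normalizing the columns, recovers $X$ with probability $1-O(1/n)$.

No decoder can improve the threshold in (b).

Weights derived from MUSIC were proposed in [15]. The truncation at $\tau$ and the guarantees (b)–(d) are new. The threshold in (b) equals the one known for a decoder that is told $r-1$ elements of the support [16]. Because the weights depend on $Y$, the obstruction in [11] does not apply.

## 2. Three lemmas

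We write $\Phi_T$ for a column submatrix, $X_T$ for a row submatrix, and $\Pi_T$ for the projector onto $(\operatorname{range}\Phi_T)^\perp$. A Gaussian $\Phi$ almost surely has *full spark*, meaning that every $m$ columns are independent. We use the standard bounds
$$\Pr\{|\chi^2_N-N|>2\sqrt{Nx}+2x\}\le2e^{-x},\qquad \Pr\{\chi_N^2\le N/2\}\le e^{-N/16}.\tag{1}$$

The following test is the augmented MUSIC step of [1, 5, 6].

**Test$(T)$.** Compute $J=\{j:\phi_j\in\operatorname{range}[\Phi_T,Y]\}$. If $\Phi Z=Y$ has a solution supported on $J$, return it. Otherwise fail.

**Lemma 1.** Suppose $\Phi$ has full spark, $X\in\mathcal X(k,r)$ and $|S\cup T|<m$. Then Test$(T)$ either fails or returns $X$. It returns $X$ if $|S\setminus T|\le r$.

*Proof.* Full spark gives $J\subset S\cup T$. Since $\Phi_{S\cup T}$ is injective, any returned solution equals $X$.

If $R=S\setminus T$ has at most $r$ elements, then $X_R$ has a right inverse $B$. The identity $YB=\Phi_R+\Phi_{S\cap T}X_{S\cap T}B$ shows that $S\subset J$. ∎

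**Lemma 2.** Let $A$ be an $M\times t$ Gaussian matrix, and let $B$ be a fixed $t\times\rho$ matrix of rank $\rho\le t<M$. Let $P$ project onto $\operatorname{range}(AB)$. Then
$$\|PA\|_F^2\sim\chi^2_{\rho(M+t-\rho)},\qquad \|(I-P)A\|_F^2\sim\chi^2_{(M-\rho)(t-\rho)}.$$
Column $i$ of $(I-P)A$ has squared norm distributed as $b_i\chi^2_{M-\rho}$, where the $b_i\in[0,1]$ are deterministic and sum to $t-\rho$.

*Proof.* Choose an orthogonal matrix $[U,N]$ with $\operatorname{range}U=\operatorname{range}B$. The matrices $G_1=AU$ and $G_2=AN$ are independent and Gaussian, and $P$ projects onto $\operatorname{range}G_1$. Hence
$$\|PA\|_F^2=\|G_1\|_F^2+\|PG_2\|_F^2,\qquad (I-P)A=(I-P)G_2N^\top .$$
Given $G_1$, the matrices $PG_2$ and $(I-P)G_2$ each have $t-\rho$ independent standard Gaussian columns, in dimensions $\rho$ and $M-\rho$ respectively. All claims follow, with $b_i$ the squared norm of row $i$ of $N$. ∎

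The third lemma is a restricted isometry property for orthonormal frames. The cost $u$ of the union bound over supports does not grow with the number $\rho$ of vectors.

**Lemma 3.** Let $\Phi$ be Gaussian, $\rho\le K\le m$ and $u>0$. With probability at least $1-2\binom nKe^{-u^2/2}$, every $U\in\mathbb R^{n\times\rho}$ with orthonormal columns and at most $K$ nonzero rows satisfies
$$\big|\,\|\Phi U\|_F-\sqrt{\rho m}\,\big|\le\sqrt{\rho K}+u.$$

*Proof.* Fix a set $W$ of $K$ rows. The maximum and minimum of $\|\Phi U\|_F$ over $U$ supported on $W$ are 1-Lipschitz functions of $\Phi$ in Frobenius norm, because $\|U\|=1$. Both lie between $\sqrt\rho\,\sigma_{\min}(\Phi_W)$ and $\sqrt\rho\,\sigma_{\max}(\Phi_W)$. By [17],
$$\sqrt m-\sqrt K\le\mathbb E\sigma_{\min}(\Phi_W)\le\mathbb E\sigma_{\max}(\Phi_W)\le\sqrt m+\sqrt K.$$
Apply Gaussian concentration and a union bound over $W$. ∎

## 3. Proof of Theorem 1

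**Algorithm.** Put $\rho=\lceil r/2\rceil$ and draw an $\ell\times\rho$ Gaussian matrix $\Omega$. Start with $T=\emptyset$. While Test$(T)$ fails and $|T|<m-\rho$, let $P_T$ project onto $\operatorname{range}(\Pi_TY\Omega)$, and add to $T$ an index $j\notin T$ maximizing
$$q_T(j)=\frac{\|P_T\Pi_T\phi_j\|^2}{\|(I-P_T)\Pi_T\phi_j\|^2}.$$
Break ties by index.

This is the RA-ORMP selection rule of [1], applied to only half of the available rank. Two ideas let us reach $m=k+1$.

First, Lemma 2 gives the total energy of the correct columns exactly. We therefore avoid the smallest singular value of $\Phi_S$, which degenerates as $m$ approaches $k$.

Second, reserving the full rank for Test means that the greedy phase ends while at least $2\rho$ support indices remain. All scores stay concentrated throughout that phase.

### Part (a)

Condition on $\Omega$. Almost surely, $X_R\Omega$ has rank $\rho$ for every $R\subset S$ with $|R|\ge r$.

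Call $T\subset S$ *active* if $R=S\setminus T$ has size $t\ge r+1$. For an active set, put
$$M=m-|T|=m-k+t,\qquad g=M\rho/t.$$
Since $t\ge2\rho$ and $M/t\ge m/k\ge1$,
$$\rho\le g\le M/2\le M-\rho,\qquad g\ge m\rho/k\ge(C/2)\log n.\tag{2}$$

**Correct columns.** Fix an active $T$ and condition on $\Phi_T$. In an orthonormal basis of $\operatorname{range}\Pi_T$, the matrix $A=\Pi_T\Phi_R$ is $M\times t$ Gaussian, and $\Pi_TY\Omega=AX_R\Omega$.

By Lemma 2, the sums over $j\in R$ of the numerators and of the denominators of $q_T(j)$ are chi-square variables. Their degrees of freedom are
$$N_1=\rho(M+t-\rho)\ge gt,\qquad N_2=(M-\rho)(t-\rho)\ge gt/2 .$$
Apply (1) with $x=3t\log n$. By (2), $x/N_i\le12/C$. Both sums are therefore within 5% of their means, except with probability $4n^{-3t}$.

The largest of several ratios is at least the ratio of the sums. Hence
$$\max_{j\in R}q_T(j)\ \ge\ 0.9\,\frac{N_1}{N_2}\ =\ 0.9\,\frac{\rho+\rho M/(t-\rho)}{M-\rho}\ \ge\ a_T:=\frac{0.9(\rho+g)}{M-\rho}.\tag{3}$$
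There are at most $n^t$ active sets for each $t\ge2$. So (3) holds for all active sets simultaneously, with probability $1-O(n^{-4})$.

**Incorrect columns.** Following Tropp and Gilbert [18], consider an auxiliary run that makes $k-r$ selections but maximizes only over $S$. The sets it visits depend only on $\Phi_S$ and $\Omega$. They are independent of every $\phi_j$ with $j\notin S$.

For such a set $T$ and index $j$, the numerator and denominator of $q_T(j)$ are therefore conditionally $\chi^2_\rho$ and $\chi^2_{M-\rho}$. Apply (1) with $x=4\log n\le8g/C$, and use (2). Except with probability $4n^{-4}$,
$$q_T(j)\le c_T:=\frac{\rho+g/4}{0.9(M-\rho)}.\tag{4}$$
There are at most $n^2$ such pairs $(T,j)$, so (4) holds for all of them with probability $1-O(n^{-2})$.

**Comparison.** Since $g\ge\rho\ge1$,
$$a_T-c_T=\frac{0.56g-0.19\rho}{0.9(M-\rho)}\ge\frac{0.4}{n}.\tag{5}$$
By induction, the real run makes the same selections as the auxiliary run. By Lemma 1, it returns $X$ after at most $k-r$ selections. ∎

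### Part (b)

Make exactly $k-r$ greedy selections using $\tilde Y=Y+E$. Then add the $r$ indices $j\notin T$ for which $\Pi_T\phi_j$ is closest to the top $r$-dimensional left singular space of $\Pi_T\tilde Y$. Finish with least squares on the selected columns.

For an $a\times b$ Gaussian matrix $H$ with $a\ge b$,
$$\Pr\{\sigma_b(H)\le\eta\}\le b(\eta\sqrt b)^{a-b+1}.\tag{6}$$
Indeed, this event places some column within $\eta\sqrt b$ of the span of the others. That distance is the norm of a standard Gaussian vector in dimension $a-b+1$.

The following statements hold together with probability $1-O(1/n)$.

1. $\sigma_k(\Phi_S)\ge n^{-2}$, by (6).
2. $\sigma_\rho(X_R\Omega)\ge\gamma n^{-4}$ for all $R\subset S$ with $|R|\ge r$. It suffices to treat $|R|=r$. The singular value decomposition of $X_R$ gives $\sigma_\rho(X_R\Omega)\ge\gamma\sigma_\rho(H)$ with $H$ an $r\times\rho$ Gaussian matrix. By (6), the total failure probability is at most $n^{r+1}n^{-7(r+1)/4}\le n^{-3/2}$.
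3. $\|E\Omega\|_F\le n\|E\|_F$, by Markov's inequality and $\mathbb E\|E\Omega\|_F^2=\rho\|E\|_F^2$.
4. $\|\phi_j\|\le n^2$ for all $j$, by Markov's inequality.
5. $\operatorname{dist}(\phi_j,\operatorname{range}\Phi_S)\ge n^{-2}$ for all $j\notin S$, because the Gaussian density is bounded.

We use Wedin's perturbation bound. If $A$ has rank $p$ and $\|\Delta\|\le\sigma_p(A)/2$, then the projector onto the top $p$ left singular vectors of $A+\Delta$ is within $2\|\Delta\|/\sigma_p(A)$ of the projector onto $\operatorname{range}A$. We also use $\sigma_{\min}(\Pi_T\Phi_{S\setminus T})\ge\sigma_k(\Phi_S)$ for $T\subsetneq S$.

At a greedy step, $\sigma_\rho(\Pi_TY\Omega)\ge\gamma n^{-6}$, and the perturbation has norm at most $\gamma n^{-9}$. Each quantity
$$\frac{q_T(j)}{1+q_T(j)}=\frac{\|P_T\Pi_T\phi_j\|^2}{\|\Pi_T\phi_j\|^2}$$
therefore changes by $O(n^{-3})$. By (5) and $a_T\le2$, the best correct column leads every incorrect column in this quantity by at least $1/(25n)$.

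One more step is needed, because noise may change the order in which correct columns are selected, and $E$ may depend on the incorrect columns. Bound (3) holds for all active sets, but (4) was proved only along one run. We therefore fix the tie-breaking as follows.

At each step, draw an independent $\xi$ uniformly from $[0,1/(50n)]$. Select the smallest index whose value of $q_T/(1+q_T)$ is within $\xi$ of the maximum. Use the same rule and the same draws in the noiseless auxiliary run. That run is still independent of the incorrect columns, so (4) holds along it.

By the margin above, no incorrect column qualifies in the noisy run. The two runs can first differ only if $\xi$ is within $O(n^{-3})$ of the difference between the maximum noiseless value and the value of some correct column. To make this event unlikely over all steps, we sharpen the perturbation estimate.

Statement 1 also holds with $\sigma_k(\Phi_S)\ge n^{-3/2}$, since (6) gives failure probability at most $1/n$. Statement 2 also holds with $\gamma n^{-7/2}$, since the failure probability is then at most $n^{-(r+1)/2}$. Statement 3 also holds with $\|E\Omega\|\le 3\sqrt n\,\|E\|_F$, by Gaussian concentration. These give a change of $O(n^{-9/2})$ in every value.

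Moreover, the change is $O(n^{-5})$ in each of the two cases below.

- If $r\ge3$, statement 2 holds with $\gamma n^{-3}$, with failure probability at most $n^{-(r+1)/4}\le 1/n$.
- If $r\le2$, then $\rho=1$, and (6) bounds the failure probability for $\gamma n^{-3}$ by $n^rn^{-3r}$.

So in all cases the change is $O(n^{1/2-10+3/2+3})=O(n^{-5})$. At one step, the bad values of $\xi$ have probability $O(k\cdot n^{-5}\cdot n)$. Over at most $k$ steps the total is $O(1/n)$. Hence the noisy run coincides with the auxiliary run with probability $1-O(1/n)$, and all its selections are correct.

At the last step, $\operatorname{range}(\Pi_TY)=\operatorname{range}(\Pi_T\Phi_{S\setminus T})$ and $\sigma_r(\Pi_TY)\ge\gamma n^{-2}$. The computed distances are thus $O(n^{-6})$ on $S\setminus T$, and at least $n^{-2}-O(n^{-6})$ off $S$. So $S$ is found. Statement 1 gives the error bound. ∎

## 4. Proof of Theorem 2

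Let $h_\alpha$ be the Hermite polynomials in the entries of $(\Phi,Y)$, orthonormal under $\mathbb Q$. By Cauchy–Schwarz, it suffices to bound
$$\mathcal A=\sum_{1\le|\alpha|\le D}(\mathbb E_{\mathbb P}h_\alpha)^2=\mathbb E_{X,X'}\sum_{1\le|\alpha|\le D}c_\alpha(X)c_\alpha(X').$$
Here $c_\alpha(X)=\mathbb E[h_\alpha\mid X]$, and $X'$ is an independent copy of $X$, with support $S'$.

Take variables $A\in\mathbb R^{m\times n}$ and $B\in\mathbb R^{m\times r}$. Since $X^\top X=I$, the Hermite generating function gives
$$\sum_\alpha c_\alpha(X)\frac{(A,B)^\alpha}{\sqrt{\alpha!}}=\mathbb E\,e^{\langle A+BX^\top,\Phi\rangle-\|A\|_F^2/2-\|B\|_F^2/2}=e^{\langle A,BX^\top\rangle}.$$
Only even degrees occur, and the part of degree $2j$ is $\langle A,BX^\top\rangle^j/j!$.

The monomials $(A,B)^\alpha/\sqrt{\alpha!}$ are orthonormal when the entries of $A$ and $B$ are independent standard complex Gaussians. For such a vector $a$, we have $\mathbb E[(a\cdot v)^j\,\overline{(a\cdot v')}^{\,j}]=j!\,(v\cdot\overline{v'})^j$. Integrating over $A$ therefore yields
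$$\sum_{|\alpha|=2j}c_\alpha(X)c_\alpha(X')=\frac1{j!}\,\mathbb E_B\Big(\sum_{i\in S\cap S'}Bx_i\cdot\overline{Bx_i'}\Big)^j,\tag{7}$$
where $x_i,x_i'\in\mathbb R^r$ are the rows of $X$ and $X'$.

The variable $\|Bx\|^2$ is $\|x\|^2$ times a Gamma$(m,1)$ variable, whose $j$-th moment is $m(m+1)\cdots(m+j-1)$. Put $u=|S\cap S'|$ and $b=2ru/k$. By the Cauchy–Schwarz and Minkowski inequalities, (7) has absolute value at most $b^j\binom{m+j-1}{j}$. It vanishes if $u=0$ and $j\ge1$.

For $u\ge1$, take $z=\min\{1,1/(2b)\}$. Then $zb\le1/2$ and $1/z\le e^{2b}$, so
$$\sum_{j\le D}b^j\binom{m+j-1}{j}\le z^{-D}(1-zb)^{-m}\le e^{2b(D+m)}\le n^{\varepsilon u}.$$
Finally,
$$\Pr\{|S\cap S'|=u\}\le\binom ku(k/n)^u\le n^{-2\varepsilon u}.$$
Hence $\mathcal A\le\sum_{u\ge1}n^{-\varepsilon u}=1/(n^\varepsilon-1)$. ∎

## 5. Proof of Theorem 3

Put $d=k-r$. We apply Lemma 3 with $u=\sqrt{10k\Lambda}$ and $K\in\{k,4k\}$. Since $\binom nK\le e^{4k\Lambda}$, it fails with probability at most $2e^{-k\Lambda}$. Fix a large absolute constant $C_0$, and take $C$ large in terms of $C_0$.

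### Case 1: $m\ge C_0(k+k\Lambda/r)$

Divide $\Phi$ and $Y$ by $\sqrt m$. Lemma 3 with $K=4k$ gives
$$\tfrac89\rho\le\|\Phi U\|_F^2\le\tfrac{10}9\rho\tag{8}$$
for every $U$ with $\rho=r$ orthonormal columns and at most $4k$ nonzero rows. Averaging over $r$-subsets of the columns extends (8) to every $\rho\ge r$.

**Algorithm.** Start with $T=\emptyset$. While Test$(T)$ fails:

1. Let $P$ project onto $\operatorname{range}(\Pi_TY)$, and put $p_j=\|P\phi_j\|^2$.
2. Let $L$ index the $k$ largest $p_j$.
3. Add to $T$ a random $j\in L$, chosen with probability proportional to $p_j$.

Restart after $2k$ selections.

We always have $|S\cup T|\le3k<m$, so any output is correct by Lemma 1.

Suppose Test$(T)$ fails. Then $|S\setminus T|>r$, so $\rho:=\operatorname{rank}P=\operatorname{rank}X_{S\setminus T}\ge r$. Take any $W\supset S\cup T$ with $|W|\le4k$. The matrix $\Phi_W$ is injective, and its range contains that of $P$. By Ky Fan's principle,
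$$\sum_{j\in W}p_j=\operatorname{tr}(P\Phi_W\Phi_W^\top)$$
lies between the sum of the $\rho$ smallest and the sum of the $\rho$ largest eigenvalues of $\Phi_W^\top\Phi_W$. By (8), it lies in $[8\rho/9,\,10\rho/9]$.

Apply this to $W=S\cup T$ and to $W=S\cup T\cup L$. Since $p_j=0$ on $T$,
$$\sum_{j\in L}p_j\ge\sum_{j\in S}p_j\ge\tfrac89\rho,\qquad\sum_{j\in L\setminus S}p_j\le\tfrac29\rho .$$
Each selection is therefore incorrect with conditional probability at most $1/4$, whatever happened earlier.

A run makes at most $k/2$ incorrect selections in expectation. A run that restarts has made at least $k$ of them. By Markov's inequality, each run succeeds with probability at least $1/2$.

### Case 2: $m<C_0(k+k\Lambda/r)$

The hypothesis gives $C(d+k\Lambda/r)\le m$. For large $C$, it follows that $d+k\Lambda/r\le k/4$, and hence $m\le2C_0k$. We also have $m-k\ge C(d+\Lambda)$. If $d=0$, then Test$(\emptyset)$ succeeds, so assume $d\ge1$.

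**Algorithm.** Sort the indices by increasing $e_j=\operatorname{dist}(\phi_j,\operatorname{range}Y)^2$. Cut the list into consecutive blocks of length $2d$, and run Test on each block.

Since $k+2d<m$, any output is correct. By Lemma 1, it suffices to find a block containing at least $d$ elements of $S$. Put $\theta=(m-k)/2$.

*Many indices have $e_j\le\theta$.* The orthogonal complement of $\operatorname{range}Y$ inside $\operatorname{range}\Phi_S$ has dimension at most $d$. So $\sum_{i\in S}e_i$ is at most the sum of the $d$ largest eigenvalues of $\Phi_S^\top\Phi_S$. Lemma 3 with $K=k$ and $\rho=d$ gives, simultaneously for all $X$,
$$\sum_{i\in S}e_i\le\big(2\sqrt{dm}+\sqrt{10k\Lambda}\big)^2\le20m(d+\Lambda)\le k\theta/2 .$$
Hence at least $k/2$ indices have $e_j\le\theta$.

*Few of them lie outside $S$.* Let $b=\lceil k/8\rceil$. For fixed disjoint sets $S$ and $O$ of sizes $k$ and $b$,
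$$\sum_{j\in O}\operatorname{dist}(\phi_j,\operatorname{range}\Phi_S)^2\sim\chi^2_{b(m-k)}.$$
By (1), this sum exceeds $b\theta$ for all such pairs, except with probability
$$e^{2k\Lambda-b(m-k)/16}\le e^{-k\Lambda}.$$
We have $e_j\ge\operatorname{dist}(\phi_j,\operatorname{range}\Phi_S)^2$. So, for every $X$, at most $b-1<k/8$ indices outside $S$ have $e_j\le\theta$.

The first $\lfloor k/(4d)\rfloor\ge k/(8d)$ blocks contain only indices with $e_j\le\theta$. One of these blocks has fewer than $d$ indices outside $S$, as required.

### The converse

Take disjoint $k$-sets $S$ and $S'$. The kernel of $\Phi_{S\cup S'}$ has dimension $p=2k-m\ge r$. By full spark, no nonzero kernel vector vanishes at $p$ of its $2k$ coordinates. Any $p$ rows of a basis matrix for the kernel are therefore independent.

Multiply this basis matrix by a generic $p\times r$ matrix. Any $r$ rows of the product are independent. Its part on $S$ and the negative of its part on $S'$ are two members of $\mathcal X(k,r)$ with equal measurements. ∎

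## 6. Proof of Theorem 4

If $\operatorname{rank}Y=1$, then $\tau=\min_js_j$. Unless $\tau=0$, all weights equal 1. This proves the first assertion.

In (a)–(d), $\Phi_S$ is injective, so $\operatorname{rank}Y=\operatorname{rank}X=r$. Put $d=k-r$.

Suppose $s_j\ge\sigma>0$ for all $j\notin S$. After multiplying all weights by a common positive factor, we have $w_j\ge1$ off $S$, and one of the following holds:

- **(A)** $w_i\le1$ on $S$, and $\sum_{i\in S}w_i\le d+1$.
- **(B)** $w_i\le s_i/\sigma$ on $S$.

Indeed, if $\tau<\sigma$, the $r$ smallest $s_j$ have indices in $S$, and their weights sum to at most 1. This gives (A). If $\tau\ge\sigma$, multiplying the weights by $\tau/\sigma$ gives (B).

The program separates over the columns of $Z$. By the triangle inequality, $X$ is its unique solution if
$$\sum_{i\in S}w_i|h_i|<\|h_{S^c}\|_1\qquad\text{for every nonzero }h\in\ker\Phi.\tag{9}$$
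The right side is positive because $\Phi_S$ is injective.

Let $Q$ project onto the $d$-dimensional orthogonal complement of $\operatorname{range}Y$ in $\operatorname{range}\Phi_S$. Then $s_i=\|Q\phi_i\|^2$ for $i\in S$.

**Part (a).** Here $s_j=0$ exactly on $S$. The weights are 0 on $S$ and 1 elsewhere, so (9) holds.

**Part (b).** Normalize $\|h\|_1=1$, and change the signs of columns so that $h\ge0$. Put $\nu=\mu/(1+\mu)$. From $\langle\phi_i,\Phi h\rangle=0$ we get $h_i\le\mu(1-h_i)$, that is, $h_i\le\nu$. Therefore $\|h_{S^c}\|_1\ge1-k\nu$.

By Gershgorin's theorem, the Gram matrix $G=\Phi_S^\top\Phi_S$ has smallest eigenvalue at least $1-(k-1)\mu$. For $j\notin S$, it follows that
$$s_j\ge1-\frac{k\mu^2}{1-(k-1)\mu}=\frac{1-k\mu}{1-k\nu}=:\sigma>0 .$$

In case (A), the left side of (9) is at most $(d+1)\nu$. This is less than $1-k\nu$ precisely when $(k+d)\mu<1$, which is the hypothesis.

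In case (B), put $H=\operatorname{diag}(h_S)$ and $B=G+\mu\mathbf 1\mathbf 1^\top$. The matrix $BH$ has nonnegative entries. Its $i$-th row sum is
$$(Gh_S)_i+\mu\|h_S\|_1=-\langle\phi_i,\Phi_{S^c}h_{S^c}\rangle+\mu\|h_S\|_1\le\mu .$$
Its spectral radius is therefore at most $\mu$, and
$$H^{1/2}GH^{1/2}\preceq H^{1/2}BH^{1/2}\preceq\mu I.$$
Thus $\|\Phi_SH\Phi_S^\top\|\le\mu$, which gives
$$\sum_{i\in S}w_ih_i\le\frac{\operatorname{tr}(Q\Phi_SH\Phi_S^\top)}\sigma\le\frac{d\mu}\sigma<\frac{1-k\mu}\sigma=1-k\nu .$$
This proves (9).

*Sharpness.* Let the columns of $\Phi$ be the $2k-r+1$ unit vertices of a centered regular simplex. They sum to zero and have coherence $1/(2k-r)$. Partition their indices into sets $I,I',T$ of sizes $d+1$, $d+1$ and $r-1$.

Form two matrices whose last $r-1$ columns are the coordinate vectors indexed by $T$. Let their first columns be $\mathbf 1_I$ and $-\mathbf 1_{I'\cup T}$. Both have rank $r$ and $k$ nonzero rows, and they have the same measurements.

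**Part (c).** We use a standard estimate, following Candès [19]. If $Ah=0$, $|R|\ge p$ and $\delta_{|R|+p}(A)\le\delta<1$, then
$$\|h_R\|_2\le\frac{\sqrt2\,\delta}{1-\delta}\,\frac{\|h_{R^c}\|_1}{\sqrt p}.\tag{10}$$
To prove it, split $R^c$ into blocks $T_1,T_2,\dots$ of size $p$ in decreasing order of $|h_j|$, and put $v=h_R+h_{T_1}$. Restricted orthogonality gives
$$(1-\delta)\|v\|_2^2\le-\sum_{a\ge2}\langle Ah_R+Ah_{T_1},Ah_{T_a}\rangle\le\sqrt2\,\delta\|v\|_2\sum_{a\ge2}\|h_{T_a}\|_2 .$$
The last sum is at most $\|h_{R^c}\|_1/\sqrt p$, which proves (10).

For $j\notin S$, the Gram matrix $G'$ of $\Phi_{S\cup\{j\}}$ has unit diagonal and spectrum in $[2/3,4/3]$. On this interval, $1/x\le\frac98(2-x)$. Hence
$$s_j\ge\operatorname{dist}(\phi_j,\operatorname{range}\Phi_S)^2=1/(G'^{-1})_{jj}\ge8/9=:\sigma.$$
Also,
$$\sum_{i\in S}s_i^2\le\sum_{i\in S}s_i=\operatorname{tr}(Q\Phi_S\Phi_S^\top)\le4d/3.$$
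In both (A) and (B), we conclude that $\|w_S\|_2^2\le\frac{27}{16}(d+1)$. Apply (10) with $R=S$, $p=d+1$ and $\delta=1/3$. The left side of (9) is then at most $\sqrt{27/32}\,\|h_{S^c}\|_1$.

**Part (d).** Write $G$ for the Gaussian matrix, $g_j$ for its columns, and $\phi_j=g_j/\|g_j\|$. Normalization only rescales the rows of $X$ by known factors.

By (1) and Lemma 2, the following hold with probability $1-O(1/n)$:

- $0.9m\le\|g_j\|^2\le1.1m$ for all $j$.
- $\operatorname{dist}(g_j,\operatorname{range}Y)^2\ge0.9(m-r)$ for $j\notin S$.
- $\operatorname{dist}(g_i,\operatorname{range}Y)^2\le1.1b_i(m-r)$ for $i\in S$, where $b_i\in[0,1]$ and $\sum_ib_i=d$.

We may take $\sigma=0.8(m-r)/m$, and then $s_i/\sigma\le2b_i$ on $S$. In both (A) and (B), the weights on $S$ are at most 2 and sum to at most $2(d+1)$. The left side of (9) is therefore at most $2\|h_R\|_1$, where $R$ indexes the $d+1$ largest entries of $h_S$ in absolute value.

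For each fixed $R\subset S$ of size $d+1$, put $T=S\setminus R$. Given $G_T$, the matrix $\Pi_TG_{T^c}$ is Gaussian with $m-r+1$ rows, in an orthonormal basis of $\operatorname{range}\Pi_T$.

Apply Lemma 3 with $\rho=1$, $K=2(d+1)$ and $u^2=10(d+1)\log n$. Take a union bound over the at most $n^{d+1}$ choices of $R$. With probability $1-O(n^{-2})$, all these matrices have $\delta_{2(d+1)}\le1/10$ after division by $\sqrt{m-r+1}$.

The vector $(h_j/\|g_j\|)_{j\notin T}$ lies in the kernel of $\Pi_TG_{T^c}$. Applying (10) to it with $p=d+1$ gives
$$\|h_R\|_1\le\sqrt{\frac{1.1}{0.9}}\cdot\frac{\sqrt2}9\,\|h_{S^c}\|_1<\tfrac12\|h_{S^c}\|_1.$$
This proves (9). ∎

## 7. Limits of these results

Theorem 2 concerns low-degree polynomials. It is evidence of computational hardness, not a lower bound for all polynomial-time algorithms, and such evidence fails for some problems [20].

Rank alone cannot replace general position in Theorems 1 and 3 without a corresponding advance for a single vector. Appending $r-1$ coordinate vectors, with new support indices, to a $(k-r+1)$-sparse vector produces rank $r$ but adds no information. Theorem 4(d) matches the order of the known single-vector bound for this example.

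The constants are not optimized, and noise is treated only in Theorem 1(b).
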